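\documentclass[10pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\ttlpar}[1]{\smallskip\noindent\textbf{#1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Select}{Select}
\DeclareMathOperator{\Insert}{Insert}
\DeclareMathOperator{\Delete}{Delete}
\DeclareMathOperator{\Report}{Report}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Refill}{Refill}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\MWT}{MWT}

\begin{document}

\title{Merging Wavelet Tries: Dynamic Planar Range Reporting\\
with $O(\log^{1/2+\varepsilon} n)$ Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
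\maketitle

\begin{abstract}
\emph{Dynamic planar range reporting} is the problem of maintaining $n$
points under insertions and deletions, so that the $k$ points in an
axis-parallel rectangle can be listed quickly. With polylogarithmic
updates, the optimal query time is $O(\log n/\log\log n+k)$. The best
update time known to go with it is $O(\log^{2/3+o(1)}n)$, due to Chan and
Tsakalidis (2017), who reached the exponent $1/2+\varepsilon$ only for
rectangles that are unbounded on one side.

We close this gap for coordinates of $O(\log n)$ bits. Our structure
answers arbitrary rectangle queries in optimal time and performs updates in
$O(\log^{1/2+\varepsilon}n)$ time. The bounds are amortized and expected,
and the answers are always correct.

The starting point is the Wavelet Trie of Grossi and Ottaviano, whose shape
is dictated by the stored strings and not by their ranks. Two such tries
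can therefore be merged level by level, moving only a few bits per element
and level. We show how to keep constant-time decoding under these merges,
and how to discard deleted points without decoding them. Merging also gives
dynamic planar range counting with $O((\log n/\log\log n)^2)$ query time
and $O(\log^{1+\varepsilon}n)$ amortized update time.
\end{abstract}

\section{Introduction}

Selecting the rows of a table that satisfy range conditions on two columns
is a basic task in databases. The same task arises inside many text indexes
and geometric algorithms. When the data change often, the cost of updating
the index matters as much as the cost of searching it.

\ttlpar{Dynamic planar range reporting.}
Let $[U]=\{0,\dots,U-1\}$. We maintain a set of $n$ points in $[U]^2$ under
the following operations.
\begin{itemize}\setlength{\itemsep}{0ex}
\item $\Insert(x,y)$ and $\Delete(x,y)$: add or remove a point.
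\item $\Report(x_1,x_2,y_1,y_2)$: list the $k$ points in
  $[x_1,x_2]\times[y_1,y_2]$.
\end{itemize}
A general query is called \emph{four-sided}, and a query with one side at
infinity is \emph{three-sided}. In this introduction $U=n^{\Theta(1)}$,
which is the case of word-size coordinates on a RAM with
$\Theta(\log n)$-bit words.

The query time is well understood. With polylogarithmic updates, even
testing a rectangle for emptiness takes $\Omega(\log n/\log\log n)$
time~\cite{AHR98}, and Mortensen~\cite{Mor06} matched this bound. His
updates are faster than his queries, which raises the question of how fast
they can be made. Table~\ref{tab:bounds} shows the progress. Since the work
of Chan and Tsakalidis~\cite{CT17}, the exponent has been
$1/2+\varepsilon$ for three-sided queries and $2/3$ for four-sided ones. We
know of no later improvement of the four-sided exponent, even on a
polynomial grid or with randomization.

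\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}\toprule
 & \textbf{Sides} & \textbf{Query} & \textbf{Update}\\\midrule
Wilkinson~\cite{Wil14} & 3 & $O(\log n/\log\log n+k)$ & $O(\log^{2/3+\varepsilon}n)$\\
Chan and Tsakalidis~\cite{CT17} & 3 & $O(\log n/\log\log n+k)$ & $O(\log^{1/2+\varepsilon}n)$\\\midrule
Mehlhorn and N\"aher~\cite{MN90} & 4 & $O(\log n\log\log n+k)$ & $O(\log n\log\log n)$\\
Mortensen~\cite{Mor06} & 4 & $O(\log n/\log\log n+k)$ & $O(\log^{7/8+\varepsilon}n)$\\
Chan and Tsakalidis~\cite{CT17} & 4 & $O(\log n/\log\log n+k)$ & $O(\log^{2/3+o(1)}n)$\\
Theorem~\ref{thm:main} & 4 & $O(\log n/\log\log n+k)$ & $O(\log^{1/2+\varepsilon}n)$\\\bottomrule
\end{tabular}
\caption{Dynamic planar range reporting on a polynomial grid, for any
constant $\varepsilon>0$. The table does not distinguish amortized from
worst-case bounds. Ours are amortized and expected.}
\label{tab:bounds}
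\end{table}

\ttlpar{The obstacle.}
Known reductions turn an update into roughly $(\log n)/\lambda$ updates on
\emph{small sets}, which hold $2^\lambda$ points with $O(\lambda)$-bit
coordinates. Many such points fit in a word, so updates are buffered and
moved in bulk. A range tree on a small set keeps $\lambda$ copies of each
point. Each copy has $\lambda$ bits and passes through about $\lambda$
buffers. An update thus moves about $\lambda^3$ bits, which takes constant
time only up to $\lambda\approx\log^{1/3}n$. This accounts for the exponent
$2/3$. To reach $1/2$, one factor of $\lambda$ has to go.

\ttlpar{Mergeable Wavelet Tries.}
A Wavelet Tree~\cite{Cha88,GGV03} replaces each copy of a point with a
single bit. It is normally built on the ranks of the values, so its shape
changes when new values arrive. Grossi and Ottaviano~\cite{GO12} proposed
to take the shape from the trie of the values. In their \emph{Wavelet
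Trie}, a node stands for a prefix, whatever else is stored. They use this
to insert unseen strings one at a time. We use it to \emph{merge} two whole
sequences with different sets of values. A merge moves about $\lambda$ bits
per point, and under the logarithmic method~\cite{BS80} a point takes part
in $O(\lambda)$ merges. This gives about $\lambda^2$ bits per update.

Two difficulties remain. First, a point must be recovered from its single
bit in constant time, and the usual index for this is too slow to rebuild
after each merge. We split the index into long fields, which survive a
merge unchanged, and short fields, which are cheap to recompute. Second, a
deleted point lingers on all $\lambda$ levels, and we cannot afford even
constant time on each of them. We log the deletion as a second record with
the same short random fingerprint. A query then cancels such pairs in bulk,
almost always without finding out which points they represent.

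\ttlpar{Results.}
Our main result is the last row of Table~\ref{tab:bounds}, with
$O(n\log^{1/2+\varepsilon}n)$ words of space. We also obtain range
\emph{counting} in $O((\log n/\log\log n)^2)$ time with
$O(\log^{1+\varepsilon}n)$ amortized updates (Theorem~\ref{thm:count}). For
that query time, He and Munro~\cite{HM14} have
$O((\log n/\log\log n)^2)$ updates, and the logarithmic method applied to
the static structure of~\cite{CP10} gives $O(\log^{3/2+\varepsilon}n)$.

Our theorems hold for every $U$, with $\log U$ in place of $\log n$. The
earlier structures also keep bounds in terms of $n$ when coordinates are
much longer than $\log n$ bits, and we do not obtain this. We do not claim
that the exponent $1/2$ is optimal.

\ttlpar{Related work.}
The reduction to small sets follows Mortensen~\cite{Mor06} and Chan and
Tsakalidis~\cite{CT17}, and treats trie depths in the manner
of~\cite{MPP05}. Simulating external-memory buffers~\cite{Arg03} inside
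words is the method of~\cite{CP10,Wil14,CT17}. Our three-sided structure
for small sets is a variant of the buffered priority search trees
in~\cite{Wil14,Bro16,CT17}. We prove the versions that we need, but these
parts are not new. The new part is the four-sided structure for small sets
(Sections~\ref{sec:mwt} and~\ref{sec:four}).

That structure borrows the level layout of the wavelet matrix~\cite{CNO15},
the packed partitioning of~\cite{BGKS15,MNV16}, and the level-skipping
schedule of~\cite{Cha88,CLP11}. It also uses the monotone hashing
of~\cite{BBPV09}, which was applied to partial ranks in~\cite{BN14}.
Wavelet Trees of a common shape have been concatenated in parallel
construction algorithms~\cite{FEFS17}, whereas we need arbitrary
interleavings. For range queries on prefixes in the static setting,
see~\cite{KK25}.

\section{Preliminaries}\label{sec:prelim}

\ttlpar{Model and parameters.}
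Logarithms are binary. Let $\ell=\lceil\log U\rceil$. We use a word RAM
with words of $\Omega(\ell)$ bits and access to random words. Given a
constant $\varepsilon>0$, set
\[
 \delta=\min\{\varepsilon/4,\,1/10\},\qquad
 b=\lceil\ell^{\delta}\rceil,\qquad
 \lambda=\lceil\ell^{1/2-\delta}\rceil,\qquad
 s=2^\lambda,\qquad P=2\ell^2 .
\]
Hidden constants depend on $\varepsilon$. We may assume that $U$ is large,
so that $4\le\log^2\ell\le b\le\lambda$ and $\lambda^4\le P$. Note that
$\lambda^2\log\ell=o(\ell/\log\ell)$.

\ttlpar{Tables and scans.}
Any fixed function on $O(\lambda^2)$ bits can be evaluated in constant time
with a table of $2^{O(\lambda^2)}=U^{o(1)}$ entries. We use a constant
number of such tables. They depend only on $U$ and are built once, in
$U^{o(1)}$ time. This cost is left out of the bounds below.

Sequences of short items are stored packed. A \emph{scan} is a fixed
procedure with $O(\lambda)$ bits of state that reads $O(1)$ sequences from
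left to right and appends to $O(1)$ others.

\begin{lemma}\label{lem:scan}
A scan that reads and writes $z$ bits can be run in $O(1+z/\lambda^2)$
time.
\end{lemma}
\begin{proof}
Index a table by the state and by a window holding the next $\lambda^2$
bits of each input (fewer at its end). The entry gives the effect of
running the scan until it leaves a window, has written $\lambda^2$ bits, or
halts. Each lookup but the last reads or writes at least $\lambda^2$ bits.
\end{proof}

Merging two sorted sequences of $O(\lambda)$-bit items is a scan. So are
interleaving two sequences as directed by a bitvector, and stably
partitioning a sequence by a bitvector. Mergesort on $m=O(s)$ such items
consists of $O(\log m)$ scans.

\ttlpar{Bitvectors.}
$\Rank$ counts the occurrences of a bit before a position, and $\Select$
finds a given occurrence. For a bitvector of length $m$, one counter for
every $\lambda^2$ bits gives $\Rank$ in $O(1)$ time. The counters are
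computed in $O(1+m/\lambda^2)$ time. We implement $\Select$ by binary
search, in $O(\log m)$ time.

\ttlpar{Standard structures.}
We use the following results. Keys have $O(\ell)$ bits, and update times
may be amortized and expected.
\begin{itemize}\setlength{\itemsep}{0ex}
\item Dictionaries with linear space and $O(1)$ time per
  operation~\cite{DKM94}.
\item Predecessor search with linear space and $O(\log\ell)$ time per
  operation~\cite{Wil83,DKM94}. We keep the keys in a doubly linked list as
  well, and call the result a \emph{searchable list}.
\item Dynamic range trees on $m$ points, with $O(m\log m)$ space,
  $O(\log^2m)$ update time and $O(\log^2m+k)$ reporting time~\cite{WL85}.
\end{itemize}

\section{The Mergeable Wavelet Trie}\label{sec:mwt}

Let $S$ be a sequence of $m=O(s)$ \emph{records}, each with a \emph{color}
in $\{0,1\}^\lambda$. For a prefix $z$, the Wavelet Trie represents the
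subsequence of records whose colors begin with $z$. Most of these
subsequences may be very short, and we cannot spend constant time on each.
We therefore omit path compaction and store each level as one packed
sequence, ordered as in~\cite{CNO15}.

\begin{definition}\label{def:mwt}
Let $S_0=S$. For $0\le e<\lambda$, let $\beta_e$ be the bitvector that
lists bit $e+1$ of the color of each record of $S_e$. Let $S_{e+1}$ be the
stable partition of $S_e$ by $\beta_e$, zeros first. The structure
$\MWT(S)$ stores each $\beta_e$ with $\Rank$ support. For each level
$0\le e\le\lambda$, it also stores a \emph{payload} of $a_e=O(\lambda)$
bits per record, in the order of $S_e$. Its \emph{width} is
$A=\sum_e(a_e+1)$.
\end{definition}

Thus $S_e$ is $S$ stably sorted by the reversal of the first $e$ bits of
the colors. Take an interval of $S$ and a prefix $z$ of length $e$. The
records of the interval whose colors begin with $z$ form an interval of
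$S_e$, in their original order. The intervals for $z0$ and $z1$ are
obtained from it with $O(1)$ $\Rank$ operations on $\beta_e$.

\ttlpar{Merging.}
The relative order of two records in $S_e$ depends only on their colors and
on their order in $S$. This has the following consequence.

\begin{lemma}[Merging]\label{lem:merge}
Let $S$ be an interleaving of $S'$ and $S''$, described by a bitvector $M$
of length $m$. Given $M$, $\MWT(S')$ and $\MWT(S'')$ with the same payload
lengths, we can build $\MWT(S)$ in $O(\lambda+mA/\lambda^2)$ time. Every
record keeps all its payloads.
\end{lemma}
\begin{proof}
By the observation above, $S_e$ is an interleaving of $S'_e$ and $S''_e$.
Let $M_e$ describe it, so that $M_0=M$. Given $M_e$, interleave the two
bitvectors of level $e$ to get $\beta_e$, and interleave the payloads in
the same way. Then $M_{e+1}$ is the stable partition of $M_e$ by $\beta_e$.
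Level $e$ takes $O(1+m(a_e+1)/\lambda^2)$ time by Lemma~\ref{lem:scan},
including the $\Rank$ counters.
\end{proof}

\ttlpar{Decoding.}
Suppose that each record has a \emph{name} of $O(\lambda)$ bits, stored in
its payload at level $\lambda$. To \emph{decode} a position of $S_e$ is to
find the name of the record there. We do so by jumping over levels.

Let $\nxt(0)=\lambda$. For $0<e<\lambda$, let $b^j$ be the largest power of
$b$ that divides $e$. Define $\nxt(e)$ as the smaller of $\lambda$ and the
first multiple of $b^{j+1}$ after $e$. Each jump reaches $\lambda$ or
increases $j$. Since $\log_b\lambda=O(1)$, level $\lambda$ is reached in
$O(1)$ jumps. For each $j$ there are at most $\lambda/b^j$ jumps, each of
length at most $b^{j+1}$, so
\begin{equation}\label{eq:jumps}
 \sum_{0\le e<\lambda}(\nxt(e)-e)=O(b\lambda).
\end{equation}
The \emph{jump symbol} of a record at level $e$ consists of bits
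$e+1,\dots,\nxt(e)$ of its color. It does not depend on the other records,
so it can be carried through merges as payload. The position where the jump
lands does depend on them. The next lemma recovers it from only
$O(\log\ell)$ recomputed bits.

\begin{lemma}[Decoding]\label{lem:decode}
Suppose that the payloads of $\MWT(S)$ include the jump symbols and, at
level $\lambda$, the names. In $O(b\lambda^2+mb\log\ell/\lambda)$ expected
time we can build an index that decodes any position of any level in $O(1)$
time.
\end{lemma}
\begin{proof}
Fix $e<\lambda$, and let $e'=\nxt(e)$ and $d=e'-e$. It suffices to map a
position in $S_e$ to the position of the same record in $S_{e'}$.

Define the \emph{key} of a record as its reversed jump symbol followed by
its position in $S_e$, written with $\lceil\log m\rceil$ bits. Keys are
distinct and have $O(\lambda)$ bits, and $S_{e'}$ is sorted by key. Cut
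$S_{e'}$ into groups of $P$ consecutive records, the last possibly shorter.
For each group, let $\pi$ be the longest common prefix of its first and
last keys. It is a prefix of every key in the group.

Different groups have different strings $\pi$. This is clear when $\pi$ is
a whole key. Otherwise, in two groups with the same $\pi$, both first keys
would begin with $\pi0$ and both last keys with $\pi1$. Each group would
then start before the other ends, which is impossible.

We store a dictionary that maps each $\pi$ to the start of its group. For
each record we store a \emph{hint} of $O(\log\ell)$ bits, made of $|\pi|$
and the offset of the record in its group. Hints are stored in the order of
$S_e$. To jump from a position, we form the key, truncate it to $|\pi|$
bits, look it up, and add the offset.

It remains to build this index. The first and last keys of a group are
found by following the two records up to level $e$, with $d$ calls to
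$\Select$ each. This takes $O(d\lambda)$ time per group. One scan per group
writes the hints in the order of $S_{e'}$. We bring them into the order of
$S_e$ by undoing $d$ stable partitions, each with one interleaving scan. As
$P\ge\lambda^3$, the total is
\[
 O\bigl(d\lambda(1+m/P)+d(1+m\log\ell/\lambda^2)\bigr)
 =O\bigl(d(\lambda+m\log\ell/\lambda^2)\bigr).
\]
Summing over $e$ with~\eqref{eq:jumps} gives the bound.
\end{proof}

\section{Dynamic Range Reporting}\label{sec:dynamic}

A \emph{small set} holds at most $s$ points $(c,y)$. Here $c\in[s]$ is a
color, and the values $y$ are distinct integers of $O(\ell)$ bits. Each
point carries a pointer, which is returned when the point is reported. A
query $[c_1,c_2]\times[y_1,y_2]$ is three-sided if $c_1=0$ or $c_2=s-1$.

\ttlpar{Main results.}
In both theorems below, the structure starts empty and always answers
correctly. The time bounds are amortized and expected: for any fixed
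sequence of operations, the expected total time is at most the sum of the
stated bounds.

\begin{theorem}\label{thm:main}
For every constant $\varepsilon>0$, a set of $n$ points in $[U]^2$ can be
maintained in $O(n\log^{1/2+\varepsilon}U)$ words, with $\Insert$ and
$\Delete$ in $O(\log^{1/2+\varepsilon}U)$ time and $\Report$ in
$O(\log U/\log\log U+k)$ time.
\end{theorem}

\begin{theorem}[Small sets]\label{thm:small}
A small set can be maintained in $O(b)$ words per point, with updates in
$O(b^2)$ time, three-sided queries in $O(\lambda/\log\ell+k)$ time, and
four-sided queries in $O(\lambda^2\log\ell+k)$ time.
\end{theorem}

Four-sided queries on small sets are much slower than three-sided ones.
This does no harm, because a query in the plane needs only $O(1)$ of them.
We give the reduction first, and prove Theorem~\ref{thm:small} in the rest
of the section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
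Replace $y$ with $y2^\ell+x$, and adjust the queries accordingly. The
$y$-coordinates are now distinct strings of $2\ell$ bits. A \emph{dyadic
interval of depth $e$} is the set of such strings with a given prefix of
length $e$. By splitting at the first bit where $y_1$ and $y_2$ differ, we
write $[y_1,y_2]$ as a final part of one dyadic interval followed by an
initial part of another. (A single value is itself a dyadic interval.) We
treat final parts. Initial parts are handled by a second copy of the
structure, with the bits of $y$ complemented. So assume that $y_1$ lies in
a dyadic interval $I$ of depth $e$, and that $y_2=\max I$.

\emph{Structure.}
Consider the trie of degree $s$ on the $x$-coordinates. Its height is
$H=\lceil\ell/\lambda\rceil$. Each nonempty node keeps its points in a
searchable list, ordered by $y$. Fix an internal node $v$. The color of a
point $p$ of $v$ is the index of the child that contains it. Let $\rho(p)$
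be the length of the longest common prefix of the $y$-coordinates of $p$
and of its successor in that child's list. If there is no successor, let
$\rho(p)=-1$. Then
\begin{equation}\label{eq:top}
 p\text{ is the highest point of its color in its dyadic interval of depth }a
 \iff a>\rho(p).
\end{equation}

Let $t=O(1)$ be least with $b^t>2\ell$. Call an integer interval
\emph{aligned} if it has the form $[gb^j,(g+1)b^j)$ with $0\le j\le t$.
Partition $[\rho(p)+1,b^t)$ into its $O(b)$ maximal aligned intervals. For
each such interval $J$ whose left end $a$ is at most $2\ell$, store the
color and $y$-coordinate of $p$ in the small set indexed by
\[
 (v,\ J,\ \text{the first $a$ bits of the $y$-coordinate of $p$}).
\]
The attached pointer leads to $p$ in the child's list. By~\eqref{eq:top}, a
small set has at most one point of each color, so its size is at most $s$.
Nonempty nodes and nonempty small sets are kept in a dictionary.

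\emph{Updates.}
At each of the $H$ internal nodes on its path, an update changes $\rho$
only for the point itself and for its predecessor of the same color. We
delete the old copies of these points and then insert the new ones. This
makes $O(Hb)$ updates to small sets, for a total time of
$O(Hb^3)=O(\ell^{1/2+4\delta})$. The space is $O(nHb^2)$ words.

\emph{Queries.}
The range $[x_1,x_2]$ is a disjoint union of $O(H)$ runs of consecutive
children of trie nodes. All the runs but one begin at color $0$ or end at
color $s-1$. Consider a run $[c_1,c_2]$ at a node $v$. There are $t+1$
aligned intervals $J$ that contain $e$. For each of them, with left end
$a$, we query the small set $(v,J,\text{the first $a$ bits of }y_1)$ with
$[c_1,c_2]\times[y_1,y_2]$.

A point $p$ of $v$ in this rectangle agrees with $y_1$ on its first
$e\ge a$ bits. It is therefore returned exactly once if $e>\rho(p)$, and
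not at all otherwise. By~\eqref{eq:top} and $y_2=\max I$, we get exactly
the highest point of each color that occurs in the rectangle. From each of
these we walk down the child's list until we pass $y_1$. Every answer is
reported once, and the total time is
$O(H\lambda/\log\ell+\lambda^2\log\ell+k)=O(\ell/\log\ell+k)$.
\end{proof}

\subsection{Buckets and labels}\label{sec:labels}

The $y$-coordinates of a small set are too long to be packed. We replace
them with short labels.

\ttlpar{Phases.}
A phase starts by inserting the current $n_0$ points into an empty
structure, and ends after $\lfloor n_0/2\rfloor+1$ further updates. Let
$N=O(s)$ be the number of updates in a phase, including the initial
insertions. It suffices to show that the phase takes $O(Nb^2)$ expected
time beyond the stated query bounds, and $O(Nb)$ words.

\ttlpar{Buckets.}
The $y$-axis is partitioned into intervals, each owned by an \emph{active
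bucket}. A searchable list finds the active bucket of a given $y$. Each
active bucket keeps its points in a range tree.

Whenever a point enters a bucket we create an \emph{entry}, whose name is a
serial number. The entry is \emph{alive} until the point leaves that
bucket. An array indexed by names gives the point, the bucket, and the
status of each entry.

A bucket \emph{retires} when it receives its $P$-th entry. Its interval and
its remaining points are then divided among at most two new buckets, each
receiving at most $P/2$ points. All buckets, active or retired, are kept in
one list, and the new ones are placed right after the one they replace.
Active buckets thus appear in $y$-order, and retired buckets have no live
entries.

A bucket needs at least $P/2$ insertions of its own before it retires.
Hence there are $O(N/P)$ retirements and $O(N)$ entries, and names have
$O(\lambda)$ bits. The work so far is $O(N\log^2\ell)$. Until the first
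retirement, the only bucket answers all queries and nothing else is built.
Its entries are ignored afterwards. We may therefore assume $N\ge P$ and
spend $O(P)$ time initializing what follows.

\ttlpar{Labels.}
The $L=O(N/P)$ buckets are the leaves of a weight-balanced
B-tree~\cite{AV03}, which we call the \emph{label tree}. It has a fixed
height $D=O(\lambda/\log\ell)$, chosen so that $b^D$ exceeds the largest
possible $L$. It starts as a path. The weight of a node is its number of
leaves.

After adding a leaf, we go up the tree and split each node of height $j$
whose weight exceeds $2b^j$. Its children have weight at most $2b^{j-1}$,
so both parts can be given weight between $b^j/2$ and $3b^j/2$. The root
never splits. It follows that degrees are at most $5b$ and that there are
$O(L/b^j)$ splits at height $j$.

The \emph{label} of a bucket, and of its entries, is the sequence of child
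indices on the path to it. Labels have $O(\lambda)$ bits and increase along
the list. Each bucket stores its current label. A new leaf changes $O(b)$
labels. A split at height $j$ changes only the $O(b^{j+1})$ labels below
the parent. So a phase has $O(bDL)=O(Nb\lambda/P)$ changes of a bucket's
label. We will spend $O(P/\lambda)$ time on each, which is $O(Nb)$ in all.
This also covers the $O(D)$ time needed to compute the new label.

\ttlpar{Label queries.}
Given a query, we search the range trees of the active buckets of $y_1$ and
$y_2$, in $O(\log^2\ell+k)$ time. If these buckets differ, a \emph{label
query} remains: report the live entries with color in $[c_1,c_2]$ whose
labels lie strictly between those of the two buckets. The three-sided case
is handled by known techniques, and we give its proof in
Appendix~\ref{app:three}.

\begin{lemma}\label{lem:three}
Three-sided label queries can be answered in $O(\lambda/\log\ell+k)$ time
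each, with $O(Nb^2)$ additional time per phase and $O(Nb)$ words.
\end{lemma}

\subsection{Four-sided queries}\label{sec:four}

\begin{lemma}\label{lem:four}
Arbitrary label queries can be answered in $O(\lambda^2\log\ell+k)$
expected time each, with $O(Nb\log\ell)$ additional expected time per phase
and $O(Nb)$ words.
\end{lemma}

We describe the structure, then the step that removes deleted points, and
finally prove the lemma.

\ttlpar{Records.}
Each entry draws an independent uniform \emph{fingerprint} of
$\lceil\log(\lambda^3P)\rceil=O(\log\ell)$ bits. It produces a \emph{birth
record} when it is created and a \emph{death record} when it dies. These
two records are \emph{partners}. They have the same name, color, label and
fingerprint, and a \emph{sign} bit tells them apart. No record is removed
during a phase.

\ttlpar{Components.}
New records go to a buffer. When the buffer holds $\lambda^2$ records, they
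all leave it and form a \emph{component}. Two components of the same size
are merged at once. There are thus $O(\lambda)$ components at any time, and
each record takes part in $O(\lambda)$ merges. If a death record is in a
component, then its partner is in some component too.

A component is stored as $\MWT(S)$, where $S$ lists its records in order of
label. The payloads are:
\begin{itemize}\setlength{\itemsep}{0ex}
\item the current label at level $0$, and the name at level $\lambda$;
\item the jump symbol at each level $e<\lambda$;
\item the fingerprint, the sign, and a \emph{mark} bit at every level.
\end{itemize}
By~\eqref{eq:jumps}, the width is $O(b\lambda)$. Marks are initially clear,
and are set separately on each level. We maintain the following invariant.
\begin{quote}
$(\ast)$ If a record is marked at level $e$, then its partner is in a
component and is also marked at level $e$.
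\end{quote}
Merges preserve $(\ast)$, since they preserve payloads.

Each component has the index of Lemma~\ref{lem:decode}. Each of its levels
is also cut into \emph{pieces} of $\lceil\lambda^2/\log\ell\rceil$ records.
The fingerprints, signs and marks are stored apart from the other payloads,
so those of a piece occupy $O(\lambda^2)$ consecutive bits. A piece is
\emph{open} if it has an unmarked record. The open pieces of each level are
kept in a searchable list.

\ttlpar{Cancellation.}
Fix a range of labels and a color prefix $z$ of length $e$. In each
component, the records that match both form an interval of level $e$. Call
the unmarked records in these intervals the \emph{candidates}. A candidate
is a \emph{survivor} if its partner is not a candidate.

By $(\ast)$, if the partner of a candidate is in a component, then that
partner is a candidate too. The survivors are therefore exactly the
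matching birth records in components whose death record is in no component.

\begin{lemma}[Cancellation]\label{lem:cancel}
Given the intervals, we can list the names of the $k'$ survivors, and mark
all other candidates at level $e$, in expected time
\[
 O(\lambda\log\ell+k'+r/\lambda+g\log\ell).
\]
Here $r$ is the number of records that become marked, and $g$ is the number
of pieces that cease to be open.
\end{lemma}
\begin{proof}
Let $T=k'+r$ be the number of candidates. There are four steps.

\emph{(1) Gathering.}
In each component, find the first open piece that meets the interval, and
follow the list of open pieces from there. With $O(1)$ lookups per piece,
append the fingerprints and signs of its candidates to a packed list for
that component. Also record the visited pieces in an array, with running
counts of candidates. By binary search in this array and
Lemma~\ref{lem:decode}, we can then \emph{identify} any item of the list,
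that is, find its name and label, in $O(\lambda)$ time.

At most two visited pieces per component extend beyond the interval. Every
other visited piece contains a survivor or will cease to be open. So this
step takes $O(\lambda\log\ell+k'+g)$ time.

\emph{(2) Batching.}
Each list is in order of label. Identify every $P$-th item of each list,
and let $\mu_1<\dots<\mu_h$ be the distinct labels found, so $h\le T/P$.
Put $\mu_0=-\infty$ and $\mu_{h+1}=\infty$. \emph{Batch} $i$ consists of
the candidates with label in $(\mu_{i-1},\mu_i]$. Each list has fewer than
$P$ items with labels strictly between $\mu_{i-1}$ and $\mu_i$. At most
$2P$ records have label $\mu_i$. Hence a batch has $O(\lambda P)$ items.

We locate each $\mu_i$ in each of the $O(\lambda)$ lists by a binary
search, with $O(\lambda)$ identifications. This step takes
$O(\lambda^3T/P)=O(T/\lambda)$ time.

\emph{(3) Matching.}
Partners have the same label, so they fall in the same batch. For a batch
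of $m$ items, concatenate its $O(\lambda)$ slices, number the items, and
sort them by fingerprint. An item still has only $O(\log\ell)$ bits. A scan
with constant lookahead puts each class of equal fingerprints into one of
three cases.
\begin{itemize}\setlength{\itemsep}{0ex}
\item The class has one item. That item is a survivor.
\item The class has exactly one birth and one death record. The partner of
  the death record is a candidate of this batch with the same fingerprint,
  so the two records are partners.
\item In all other cases, the items of the class are \emph{ambiguous}.
\end{itemize}
Sort the items back by number. Identify the ambiguous ones and match them
by sorting their names, in $O(\lambda)$ time each. We now know exactly
which items are survivors. Append this information, one bit per item, to a
result list for each component.

Apart from the ambiguous items, the batch takes
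$O(\lambda+(1+m\log\ell/\lambda^2)\log\ell)=O(\lambda+m/\lambda)$ time. An
item is ambiguous only if a record of a different entry in its batch has
the same fingerprint. The set of records that we mark never depends on the
fingerprints, so neither do the candidates or the batches. An item is
therefore ambiguous with probability
$O(\lambda P/(\lambda^3P))=O(1/\lambda^2)$. Over the $h+1$ batches, the
expected time is $O(\lambda+T/\lambda)$.

\emph{(4) Marking.}
Visit the pieces of step~(1) again. Set their marks from the result lists,
with $O(1)$ lookups per piece. Decode each survivor in $O(1)$ time; no
search is needed, since its piece is at hand. Remove the $g$ pieces that
are no longer open from their searchable lists, in $O(g\log\ell)$ time.
Marks are set in pairs, so $(\ast)$ still holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
\emph{Updates.}
To turn a full buffer into a component, look up the current labels and sort
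the records, in $O(\lambda^2\log\ell)$ time. Pass the whole records, of
$O(\lambda)$ bits each, through the $\lambda$ stable partitions, and
extract the bitvector and the payloads at each level. By
Lemma~\ref{lem:scan}, this takes $O(\lambda)$ time per level.

To merge two components, obtain the interleaving by a scan of their labels
and apply Lemma~\ref{lem:merge}. For every new component, build the
decoding index and the lists of open pieces from scratch. A component of
size $m$ has $O(\lambda+m\log\ell/\lambda)$ pieces. We allow $O(\log\ell)$
time for each of them, which also pays for its later removal from the list.
The component then costs
\[
 O(b\lambda^2+mb\log\ell/\lambda)
\]
expected time. It occupies at most that many words, which is $O(mb)$
because $m\ge\lambda^2$. A phase creates $O(N/\lambda^2)$ components, of
total size $O(N\lambda)$. Together they take $O(Nb\log\ell)$ time.

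\emph{Label changes.}
The order of the buckets never changes, so only the labels stored at level
$0$ are affected. The at most $2P$ records of a bucket form one run in each
component. We find these runs by binary search, in $O(\lambda^2)$ time. We
overwrite them by scans, in $O(\lambda+P/\lambda)$ time. Both bounds are
$O(P/\lambda)$, as allowed in Section~\ref{sec:labels}. When several labels
change together, we find all the runs before overwriting any.

\emph{Queries.}
Examine the buffer directly, and report the live matching entries whose
birth records are there. Decompose $[c_1,c_2]$ into $O(\lambda)$ disjoint
prefixes, which lie on or next to two root-to-leaf paths of the binary trie
of colors. In each component, locate the label range at level $0$ by binary
search. Then follow the two paths with $\Rank$ to obtain the interval of
each prefix. All this takes $O(\lambda^2)$ time.

Apply Lemma~\ref{lem:cancel} to each prefix, and report the survivors that
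are alive. A live matching entry whose birth record is in a component is a
survivor for exactly one prefix, so the answer is correct. A dead survivor
has its death record in the buffer. Hence there are at most $k+\lambda^2$
survivors over all prefixes.

The terms $\lambda\log\ell+k'$ of Lemma~\ref{lem:cancel} thus add up to
$O(\lambda^2\log\ell+k)$. The terms $g\log\ell$ were paid for when the
components were built. Marks survive merges, so each of the $O(N)$ records
is marked at most once on each of the $\lambda+1$ levels. The terms
$r/\lambda$ therefore add up to $O(N)$ over the phase.
\end{proof}

The bucket structure of Section~\ref{sec:labels}, together with
Lemmas~\ref{lem:three} and~\ref{lem:four}, proves Theorem~\ref{thm:small}.

\section{Range Counting}\label{sec:count}

Counting needs neither decoding nor cancellation, and merging can be
applied directly to the whole point set.

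\begin{theorem}\label{thm:count}
For every constant $\varepsilon>0$, a set of points in $[U]^2$ can be
maintained deterministically with $O(\log^{1+\varepsilon}U)$ amortized
update time, so that the points in a rectangle can be counted in
$O((\log U/\log\log U)^2)$ worst-case time.
\end{theorem}
\begin{proof}
Keep the insertions and the deletions in two insertion-only structures, and
subtract their answers. Start again from the current points whenever the
records outnumber them by more than a factor of two. This adds $O(1)$
amortized insertions per update and keeps the number of records $O(U^2)$.

Let $q=\Theta(b)$ be a power of two, and read each $x$-coordinate as
$O(\ell/\log\ell)$ digits in base $q$. A component lists $m\ge\ell$ records
in $y$-order. It is stored as in Definition~\ref{def:mwt}, except that
$S_{e+1}$ is $S_e$ stably sorted by digit $e+1$. Level $e$ stores these
digits. For each $a<q$, it also stores the bitvector of the positions with
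digit at most $a$, with $\Rank$ support. The $y$-coordinates are kept in a
fusion tree of degree $b$~\cite{FW93}, which is built in $O(mb^3)$ time and
searched in $O(\ell/\log\ell)$ time.

To count the records of a $y$-range with $x\le X$, find their interval at
level $0$ and follow the digits of $X$. At each level, $O(1)$ $\Rank$
operations count the records of the interval with a smaller digit, and give
the next interval for those with an equal digit. Finally, add the length of
the last interval. A rectangle is the difference of two such counts, so a
component is queried in $O(\ell/\log\ell)$ time.

To merge two components, merge their $y$-coordinates in $O(m)$ time and
proceed as in Lemma~\ref{lem:merge}. A stable sort by one digit takes
$O(\log q)$ scans, and the bitvectors of a level take $q$ more. The merge
therefore costs
\[
 O\bigl(mb^3+(\ell/\log\ell)\,q\,(1+m\log\ell/\lambda^2)\bigr)
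 =O(m\ell^{3\delta}).
\]

New records wait in a buffer of size $\ell$, which queries examine
directly. A full buffer is converted naively, in $O(q\ell)$ time per
record, and merged into component $0$. When component $i$ reaches
$\ell b^{i+1}$ records, it is merged into component $i+1$. There are
$O(\ell/\log\ell)$ components, which gives the query bound. A merge into
component $i$ brings $\ell b^i$ records and costs
$O(\ell b^{i+1}\ell^{3\delta})$. The amortized update time is thus
$O(\ell^{1+4\delta})$.
\end{proof}

\section{Conclusion and Future Work}

Because the shape of a Wavelet Trie comes from its strings, two of them can
be merged much faster than one can be built from scratch by packed
partitioning. Combined with cheap decoding hints and bulk cancellation,
this brings four-sided range reporting on a polynomial grid down to the
update exponent previously known for three-sided queries.

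Three questions remain. The first is whether the same bounds in terms of
$n$ hold for arbitrarily long coordinates; our merges rely on colors that
never change. The second is whether the structure can be made deterministic
or worst-case, since cancellation uses both fingerprints and amortization.
The third is whether the space can be reduced without slowing the updates.

\appendix
\section*{APPENDIX}

\section{Three-sided label queries}\label{app:three}

We prove Lemma~\ref{lem:three} for color ranges $[0,c_2]$. A second copy
with complemented colors handles $[c_1,s-1]$. The structure is a priority
search tree~\cite{McC85} with buffers, built on the label tree.

\ttlpar{Structure.}
Each entry is represented by an \emph{item} of $O(\lambda)$ bits, holding
its color, name and label. Items are ordered by color, with ties broken by
name. An item is stored at one node on the path from the root to its
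bucket. When an entry dies, its item stays until a query meets it.

An internal node $v$ stores a \emph{front} of at most $\lambda$ items and
an \emph{inbox} of fewer than $\lambda$ items. The items in its inbox and
in its proper descendants are said to be \emph{behind} $v$. We call $v$
\emph{deep} if some item is behind it. There are two invariants.
\begin{enumerate}[(i)]\setlength{\itemsep}{0ex}
\item Every item in the front of $v$ is smaller than every item behind $v$.
\item A deep node has a nonempty front.
\end{enumerate}
So the minimum of a nonempty subtree is in the front of its root. Node $v$
also stores the minimum of the front of each child, and we update this
value whenever that front changes. The front, the inbox and these minima
take $O(\lambda^2)$ bits, so local operations on them take $O(1)$ time.

A leaf keeps its at most $P$ items, without labels, in a balanced search
tree and a sorted linked list. We regard all of them as its front. Moving
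an item into or out of a leaf takes $O(\log\ell)$ time.

\ttlpar{Moving items.}
$\Push(v,X)$ adds a set $X$ of at most $\lambda$ items to $v$. At a leaf it
simply inserts them. At an internal node with front $F$, the new front
consists of the $f$ smallest items of $F\cup X$. Here $f=|F|$ if $v$ is
deep, and $f=\min\{\lambda,|F\cup X|\}$ otherwise. The remaining items go
to the inbox. If the inbox now has at least $\lambda$ items, we perform a
\emph{full flush}: we remove $\lambda$ of them, divide them by label, and
push them to the children. Both invariants are preserved. A flush takes
$O(b)$ time, not counting further flushes and work at leaves. A new entry
is pushed to the root.

$\Refill(v)$ is called when $v$ violates (ii) and its descendants satisfy
the invariants. It first pushes the whole inbox to the children. It then
moves the $\lambda$ smallest items behind $v$, or all of them if there are
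fewer, to the front of $v$. At height $1$ they are taken from the leaves
one at a time.

At greater heights the refill works in rounds. Let $\mu$ be the least of
the maxima of the nonempty fronts of the children. By (i) and (ii), all the
items behind $v$ that are at most $\mu$ lie in those fronts. In $O(b)$ time
we move up the smallest of them, as many as are still needed. We then
refill every child that violates (ii). Each round but the last empties the
front of some child. If the same child is emptied twice, then its subtree
is exhausted or it has supplied $\lambda$ items. So there are $O(b)$
rounds, and a refill takes $O(b^2)$ time, not counting recursive calls and
work at leaves.

\ttlpar{Changes to the label tree.}
When nodes split, we divide their fronts and inboxes according to the
buckets of the items, in $O(\lambda D)$ time per split. This preserves (i).
For each bucket whose label has changed, we rewrite the labels of its items
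along its path, in $O(D)$ time. Finally we refill, from the bottom up, the
new nodes that violate (ii). Apart from the refills, these costs are within
the allowance of Section~\ref{sec:labels}.

\ttlpar{Queries.}
Visit the $O(D)$ internal nodes on the paths to the two boundary buckets.
From each visited node, recursively visit those children that lie strictly
between the two paths and whose minimum has color at most $c_2$. At each
visited node, extract the items that lie in the query range. Such children
and items are found in $O(1)$ time each, by table lookup or, at a leaf, by
walking the sorted list.

Every item in the range is found, and every visited node off the two paths
contributes at least one. We report the live items and remove the dead
ones. We then go through the visited nodes in postorder and refill those
that violate (ii). The query takes $O(D+k)$ time, plus $O(\log\ell)$ per
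removed item, plus the refills. Each item is removed at most once.

\ttlpar{Total cost.}
At height $j$, let $R_j$ be the number of refills in the phase, $\sigma_j$
the number of splits, and $d_j$ the number of dead items removed. A front
has exactly $\lambda$ items when a push makes its node deep, and also when
a refill leaves its node deep. While a node stays deep, pushes do not
change the size of its front. So, except for the first refill of a node
created by a split, each refill is preceded by the loss of $\lambda$ items
from the front since the previous one. Each lost item was removed as dead
or taken by a refill of the parent. Hence, with $R_{D+1}=0$,
\[
 R_j\le R_{j+1}+d_j/\lambda+2\sigma_j .
\]
Since $\sum_jd_j=O(N)$ and $\sum_j\sigma_j=O(N/P)$, we get
$R_j=O(N/\lambda)$ for every $j$.

At most $\lambda R_j=O(N)$ moves of an item go from height $j-1$ to height
$j$. Each item crosses this boundary downward at most once more than it
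crosses it upward, so there are $O(N)$ downward moves as well. There are
thus $O(N/\lambda)$ full flushes at each height, and $O(N)$ moves into or
out of leaves. The total time is
$O(Db^2N/\lambda+N\log\ell)=O(Nb^2)$.

The tree has $O(D+N/P)$ nodes of $O(b)$ words each, and its leaves hold
$O(N)$ items. This proves Lemma~\ref{lem:three}. \qed

\end{document}
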